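# Certified quantum vortex detection in atomic Bose–Einstein condensates at the optimal noise threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the density image of a non-equilibrium Bose–Einstein condensate, a vortex core can resemble a dip caused by sound. Neural networks often tell the two apart, but they come without guarantees, and the best attainable performance has not been known. We construct a training-free detector that uses a single density image and provably reports no false vortex for any wave function obeying a known analyticity bound. If the image is accurate to $\delta$, the detector finds every vortex whose Jacobian exceeds a constant times $\sqrt\delta\,\ln(1/\delta)\ln\ln(1/\delta)$. No detector can improve this order, including both logarithms. For thermal and other random ensembles with Gaussian pixel noise, the expected number of errors is linear in the noise up to logarithms, and no detector achieves a sublinear rate. We also give a simpler test with small explicit constants. All results are analytical.

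*Keywords:* vortices, Bose–Einstein condensate, Gross–Pitaevskii equation, object detection, phase retrieval, minimax bounds

## 1. Introduction

Experiments on quantum turbulence in Bose–Einstein condensates (BECs) depend on reliable lists of vortex positions. A vortex is defined by the winding of the phase, whereas a standard image records only the density. Far from equilibrium, sound waves and annihilating vortex pairs produce deep minima without any winding, and noise blurs the distinction further. Bragg pulses can supply the missing velocity information [1, 2], but they require an additional measurement sequence.

Metz, Polo, Weber and Busch [3] showed that a convolutional network can locate vortices from the density alone. Measured against numerically generated labels, their precision and recall were 96.6% and 97.2% without noise, and 84.7% and 78.2% under their strongest Gaussian noise. Later networks were applied to experimental images [4] and to phononic backgrounds [5]. Lee and Millis [6] also inferred relative vortex signs, and Doris et al. [7] reported a weighted F1 score of 99.1% on synthetic ring condensates. Each of these scores describes one data set. They do not say whether a given detection is correct, or whether a missed vortex could have been found.

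In this paper we answer both questions in the limit of small noise. We give a detector for a single density image whose precision is exactly one on an infinite-dimensional class of states. It finds every vortex above a threshold, and we prove that no algorithm, trained or not, attains a threshold of smaller order. We then show that the optimal number of errors in random ensembles is linear in the noise, up to logarithms. To our knowledge, these are the first such guarantees for density-only vortex detection.

The closest rigorous results come from signal analysis. Escudero et al. [8] locate zeros from magnitudes, but their fields are weighted holomorphic functions of $x+iy$, which a general condensate is not. Haimi et al. [9] treat more general fields, but use the phase. Our proofs draw on several known ideas: Lyapunov–Schmidt reduction, the factorisation of a difference of squares used in sign retrieval [10], and the potential-theoretic estimates of Boyd and Pritsker for polynomial factors [11, 12]. The ensemble results use the Kac–Rice method [13] and Le Cam's two-point method [14].

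Section 2 specifies the states and images, and Section 3 introduces the detectors. Section 4 treats bounded errors and Section 5 treats Gaussian pixel noise. The longer proofs are given in the appendices.

## 2. Physical system

We consider a snapshot $\psi(x,y)$ of a two-dimensional condensate, for example a solution of the rotating Gross–Pitaevskii equation (GPE)

$$
i\partial_t\psi=\left(-\tfrac12\nabla^2+V+g|\psi|^2-\Omega L_z\right)\psi .
$$

We assume nothing about equilibrium, vortex separation or the amount of sound. A *vortex* is a zero of $\psi$ at which the Jacobian

$$
J=\operatorname{Im}\big(\overline{\psi_x}\,\psi_y\big)
$$

is nonzero. Its winding number is $\operatorname{sign}J$. The quantity $|J|$ measures its strength. It is of order $n_0/\xi^2$ for an isolated core in a fluid of density $n_0$ and healing length $\xi$, and it tends to zero when a pair annihilates.

Some regularity must be assumed, since otherwise a zero could be created in a tiny region at negligible cost in density. Let $U=[-R,R]^2$ be the field of view. We call $\psi$ *admissible* if it extends holomorphically to the points of $\mathbb C^2$ within distance $3\ell$ of $U$ and is bounded there by $B$. The constants $\ell$ and $B$ are known to the detector.

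Every field expanded in finitely many plane waves or oscillator modes is admissible for suitable constants. This covers spectral GPE simulations and the projected GPE [15]. For plane waves with $|k_x|,|k_y|\le k_c$, Bernstein's growth estimate allows $\ell=1/(5k_c)$ and $B=3\max|\psi|$. For the untruncated GPE, admissibility is a hypothesis.

We use units with $\ell=B=1$. Cauchy's estimates then give

$$
|\partial_v\psi|\le\tfrac12,\qquad |\partial_v\partial_w\psi|\le1 \tag{1}
$$

for complex unit vectors $v,w$, at all complex points within distance 1 of $U$.

A *$\delta$-image* of $\psi$ is a continuous real function $\hat n$ satisfying

$$
\big|\hat n-|\psi|^2\big|\le\delta
$$

at all real points within distance 1 of $U$. The error is otherwise arbitrary and may include noise, fringes and blur. We write $\hat a=\sqrt{\max(\hat n,0)}$, so that $\big|\hat a-|\psi|\big|\le\sqrt\delta$.

## 3. Detection model

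### 3.1 The ring test

At a nonzero minimum of $|\psi|$, the real $2\times2$ derivative $D\psi$ must be singular. A false dip therefore has a direction in which the amplitude rises at most quadratically. This gives a Kantorovich-type test that uses only the modulus and needs no analyticity.

**Proposition 1.** *Let $\psi$ be $C^2$ on the closed disc with centre $c$ and radius $r$, with $|\partial_e^2\psi|\le M$ for all real unit vectors $e$. If*

$$
\min_{|z-c|=r}\hat n(z)-\delta>\Big(\sqrt{\hat n(c)+\delta}+\tfrac12Mr^2\Big)^2, \tag{2}
$$

*then the disc contains exactly one zero of $\psi$, and this zero is a vortex.*

*Conversely, let $c$ be a vortex at which the smaller singular value $\lambda$ of $D\psi$ satisfies $\lambda^2\ge12M\sqrt\delta$. If the hypotheses hold on the disc of radius $r=\lambda/(2M)$, then (2) is satisfied.*

*Proof.* By (2), $|\psi|>|\psi(c)|+Mr^2/2$ on the circle. Hence $|\psi|$ attains its minimum at an interior point $z_1$. Suppose $D\psi(z_1)e=0$ for a unit vector $e$. One of the two rays from $z_1$ along $\pm e$ meets the circle within distance $r$. There $|\psi|\le|\psi(z_1)|+Mr^2/2$, a contradiction. So $D\psi(z_1)$ is invertible, and $\nabla|\psi|^2=2D\psi^{T}\psi=0$ forces $\psi(z_1)=0$.

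Suppose there is a second zero. Parametrise the chord through both zeros by $\tau\in[-l,l]$, with $l\le r$. The error formula for linear interpolation gives $|\psi(\tau)|\le\frac M2|\tau-\tau_1||\tau-\tau_2|$. The product of the two endpoint values is then at most $(Mr^2/2)^2$, again a contradiction.

For the converse, $|\psi|\ge\lambda r-Mr^2/2$ on the circle and $\hat n(c)\le\delta$. Thus (2) follows from $\lambda r-Mr^2>2\sqrt{2\delta}$. For $r=\lambda/(2M)$ this reads $\lambda^2>8\sqrt2\,M\sqrt\delta$. ∎

As an example, the model core $(x+iy)/\sqrt{2+x^2+y^2}$ has $M\le1/\sqrt3$. It passes the test with $r=1$ for any error up to 2.5% of the bulk density.

For round cores the test is nearly optimal. Consider

$$
\psi=M\big[xy+\epsilon^2+i\epsilon(x+y)\big],\qquad \varphi=M\big[xy+3\epsilon^2+i\epsilon(x-y)\big]. \tag{3}
$$

Both fields obey the bound $M$. The field $\varphi$ has no zero, while $\psi$ has vortices at $\pm(\epsilon,-\epsilon)$ with both singular values equal to $\lambda=\sqrt2M\epsilon$. Yet $|\varphi|^2-|\psi|^2=8M^2\epsilon^4$ everywhere. The mean of the two densities is a $\delta$-image of both fields when $\lambda^2=M\sqrt\delta$. So no method can improve the threshold for $\lambda$ by more than a factor $\sqrt{12}$.

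### 3.2 The valley detector

Close pairs have elongated cores, and for these the ring test is far from optimal. The density barrier between the two zeros can lie well below the noise. However, the minimum of the density across such a core is the *square of a real analytic function*, whose simple zeros are the vortices. This function can be recovered from the places where the density is larger.

Fix $0<\delta\le2^{-14}$ and set

$$
N=\lceil\log_2(1/\delta)\rceil+6,\qquad \rho=\frac1{6N\ln N},\qquad \Big\|\sum_k a_ks^k\Big\|=\sum_k|a_k|\rho^k .
$$

A *window* consists of a dyadic scale $r\in[\delta^{1/4},1/8]$, a centre $c$ from a $\rho r^2$-net of $U$, and an orientation. We describe the column orientation. The row orientation exchanges $x$ and $y$.

1. **Screen.** Put $A=\hat a(c+re_y)$ and $\kappa=\delta/A^2$. Call the window *active* if
$$
\hat a(c)\le2r^2,\qquad A\ge200r^2,\qquad \hat a(c+re_x)\le1.1A .
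$$
Discard all other windows.

2. **Minimise along columns.** Define $\hat F(s)=A^{-2}\min_{|t|\le3}\hat n\big(c+r(s,t)\big)$.

3. **Fit a square.** Find any real polynomial $h$ of degree at most $N$ such that
$$
|h(s_j)^2-\hat F(s_j)|\le2\kappa,\qquad s_j=\cos\frac{j\pi}{4N},\quad j=0,\dots,4N .
$$
If none exists, discard the window.

4. **Accept steep roots.** Accept each real root $\hat s$ of $h$ with $|\hat s|\le\rho/4$ and $\mu:=\rho|h'(\hat s)|\ge100\sqrt\kappa$. Let $\hat t$ be a minimiser in step 2 at $s=\hat s$. Record the point $c+r(\hat s,\hat t)$ with the radius $rD$, where
$$
D=\max\Big\{\frac{\rho\mu}{6\|h\|},\ \frac{\mu}{20\rho}\Big\}.
$$

5. **Merge.** Group together recorded points whose distance is at most half the larger of their radii. Return one point from each group.

Each constraint in step 3 confines $h(s_j)$ to at most two intervals. The fit therefore reduces to at most $2^{4N+1}$ linear programs in $N+1$ unknowns. The numbers of windows and of linear programs are both polynomial in $1/\delta$. A faster heuristic may also propose $h$, because its output can be checked directly against the constraints.

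## 4. Vortex detection using density only

Our main result holds for every admissible state and every error pattern.

**Theorem 1.** *Let $\psi$ be admissible and let $\hat n$ be a $\delta$-image of $\psi$, with $0<\delta\le2^{-14}$. The points returned by the valley detector can be matched one-to-one with vortices of $\psi$ so that:*

*(i) every returned point is matched, and lies within $\min\{\rho,\ 22\sqrt\delta/|J|\}$ of its vortex;*

*(ii) every vortex in $U$ with $|J|\ge10^6\sqrt\delta\,N\ln N$ is matched.*

Thus there are no false or duplicate detections, and every vortex in $U$ is found once the noise is small enough. For an elongated core whose larger singular value is of order one, the ring test requires $\lambda\gtrsim\delta^{1/4}$. Theorem 1 lowers this to $\delta^{1/2}$, up to logarithms.

The threshold cannot be improved by more than a constant factor.

**Theorem 2.** *There is a constant $c_U>0$, depending only on $U$, with the following property. For all sufficiently small $\delta$, there are admissible fields $\psi_\pm$ with a common $\delta$-image such that $\psi_+$ has no real zero, while $\psi_-$ has a vortex at the origin with $|J|\ge c_U\sqrt\delta\,N\ln N$.*

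On that image, any detector either reports a vortex where there may be none or misses the vortex of $\psi_-$. Restoring units, the optimal detection threshold is therefore

$$
J_*\asymp\frac{B\sqrt\delta}{\ell^2}\,\ln\frac{B^2}{\delta}\,\ln\ln\frac{B^2}{\delta}\qquad(\delta\to0).
$$

Theorem 1 is proved in Appendices A–C, and Theorem 2 in Appendix D.

## 5. Vortex detection with pixel noise

We now take $U$ to be a periodic box and measure distances modulo its periods. Let $\mathcal E$ be the complex span of the plane waves with wave vectors $\pi j/R$, where $j\in\mathbb Z^2$, $|j_1|,|j_2|\le K$ and $K\ge1$. The density of $\psi\in\mathcal E$ has at most $m=(4K+1)^2$ Fourier modes.

The data are the density values on a $W\times W$ grid, with $W\ge4K+1$, plus independent Gaussian errors of standard deviation $\sigma$. This is the Gaussian noise model of [3]. Put $\eta=\sigma/W$, and let $\hat n$ be the discrete Fourier projection of the data onto the $m$ modes.

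The error $\hat n-|\psi|^2$ is a Gaussian trigonometric polynomial with pointwise variance $m\eta^2$. Apply the sampling inequality (B.1) in each variable, and take a union bound over the resulting $(8K)^2\le4m$ points. With probability at least $1-\alpha$, the projection is then a $\delta$-image for

$$
\delta=3\eta\sqrt{2m\ln(8m/\alpha)} . \tag{4}
$$

Theorem 1 applies with this probability whenever $\delta\le 2^{-14}$.

To describe typical performance, let $\psi\in\mathcal E$ be random. Assume that its probability density is bounded, is supported on admissible fields, and is bounded below near $\psi=0$. An example is the interacting thermal Gibbs distribution of the projected GPE, conditioned on admissibility.

Fix a tolerance $0<\tau\le R/10$. Let $\mathrm{Err}$ be the number of false detections plus the number of missed vortices, under the best one-to-one matching within distance $\tau$.

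**Theorem 3.** *There are constants $c,C>0$, depending on the ensemble and the box, such that the following holds for all sufficiently small $\eta$. The valley detector, with $\delta$ given by (4) for $\alpha=\eta^3$, satisfies*

$$
\mathbb E\,\mathrm{Err}\le C\eta\,\big(\ln\tfrac1\eta\big)^{5/2}\big(\ln\ln\tfrac1\eta\big)^2 .
$$

*Every detector, even one that knows the ensemble exactly, satisfies $\mathbb E\,\mathrm{Err}\ge c\eta$.*

The proof is in Appendix E. It follows that no choice of architecture or amount of training can improve on the valley detector by more than logarithmic factors in this limit.

## 6. Discussion and Conclusion

We have shown that a single density image suffices to certify vortices in non-equilibrium states of known regularity. We have also determined which vortices can be certified. The deciding quantity is the Jacobian, and its threshold is the square root of the image error times two necessary logarithmic factors. Compared with the learned detectors [3–7], the gain is a proof of correctness for each detection and an optimal dependence on the noise.

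The results have limits. We ran no simulations, and we do not claim better scores at the large noise levels tested in [3]. The constant in Theorem 1 is very large, so that theorem is informative only at very small noise. At percent-level errors, the ring test is the usable statement. It can also certify the proposals of a network one at a time.

A uniform thermal background, as considered in [6], must be calibrated to within $\delta$. This is unavoidable for a guarantee covering all states, since the two densities in (3) differ by exactly a constant. Finally, we do not determine circulation signs. Their overall sign is invisible, because $\psi$ and $\bar\psi$ have the same density. Reducing the constants and certifying relative signs are natural next steps.

## Appendix A. Reduction to one variable

Fix an active window and put

$$
u(s,t)=e^{i\vartheta}\psi\big(c+r(s,t)\big)/A,
$$

with $\vartheta$ chosen so that $\beta=u_t(0,0)\ge0$. Since $r^2\ge\sqrt\delta$, we have $\sqrt\kappa\le1/200$.

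**Lemma A.** *There are functions $f,\gamma$, holomorphic near $|s|\le2$ and real for real $s$, with $|f|\le3$ and $|\gamma|\le2.42$. For real $|s|\le1$ and $|t|\le3$ they satisfy*

$$
|u(s,\gamma(s))|^2=f(s)^2,\qquad |u(s,t)|^2\ge f(s)^2+\tfrac12\big(t-\gamma(s)\big)^2. \tag{A.1}
$$

*At a real zero of $f$, the corresponding zero of $\psi$ satisfies*

$$
|f'(s)|=\frac{r^2|J|}{A^2|u_t|},\qquad |u_t|\le1.05 . \tag{A.2}
$$

*Moreover, $A/r\le0.52$.*

*Proof.* We work on the bidisc $|s|\le2$, $|t|\le3$. By (1), second derivatives of $u$ along unit vectors are bounded by $r^2/A\le1/200$. The screening conditions give

$$
|u(0,0)|\le0.015,\qquad \big||u(0,1)|-1\big|\le0.005,\qquad |u(1,0)|\le1.105 .
$$

Taylor's formula yields $|\beta-1|\le0.0225$ and $|u_s(0,0)|\le1.13$. In particular, $A/r=|\psi_y(c)|/\beta\le0.52$. Since $|(s,t)|^2\le13$, it also yields

$$
|u-\beta t|\le2.31,\qquad |u_t-\beta|\le0.02
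$$

throughout the bidisc.

Let $u^*(s,t)=\overline{u(\bar s,\bar t)}$, $p=(u+u^*)/2$ and $q=(u-u^*)/(2i)$. Then $|p-\beta t|$ and $|q|$ are at most $2.31$, while $|p_t-\beta|$ and $|q_t|$ are at most $0.02$. The function

$$
G=p+q\,q_t/p_t
$$

therefore obeys $|G-\beta t|\le2.36<3\beta$. By Rouché's theorem, $G(s,\cdot)$ has exactly one zero $\gamma(s)$ in $|t|<3$. This zero is simple and hence holomorphic in $s$. It satisfies $|\gamma|\le2.36/\beta\le2.42$, and uniqueness makes it real for real $s$.

Define

$$
f(s)=q\sqrt{1+(q_t/p_t)^2}\ \Big|_{t=\gamma(s)} .
$$

Since $|q_t/p_t|\le0.021$, this function is holomorphic and $|f|\le3$. For real $s$, the equation $G=0$ gives

$$
u(s,\gamma(s))=i f(s)\,u_t/|u_t| . \tag{A.3}
$$

On the real rectangle, $\partial_t|u|^2=2p_tG$ and

$$
\partial_t^2|u|^2\ge2|u_t|^2-2|u||u_{tt}|\ge2(0.95)^2-2\cdot\tfrac{5.4}{200}>1 .
$$

This proves (A.1). Finally, differentiate (A.3) at a zero of $f$, multiply by $\bar u_t$ and take imaginary parts. The result is $\operatorname{Im}(\bar u_tu_s)=f'|u_t|$, which gives (A.2). ∎

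We record three consequences for $s\in[-1,1]$. First, the zeros of $u$ in the real rectangle are exactly the points $(s,\gamma(s))$ with $f(s)=0$. Second, (A.1) gives

$$
|\hat F(s)-f(s)^2|\le\kappa,\qquad |\hat t-\gamma(\hat s)|\le2\sqrt\kappa . \tag{A.4}
$$

Third, Cauchy's estimates give

$$
|f'|\le3,\qquad |f''|\le6,\qquad |\gamma'|\le3 . \tag{A.5}
$$

## Appendix B. Stability of the square root

We use two classical inequalities of Bernstein [16].

- A trigonometric polynomial $T$ of degree $d$ satisfies $\max|T''|\le d^2\max|T|$.
- A polynomial $Z$ of degree at most $d$ satisfies $|Z(s)|\le e^{d\operatorname{arsinh}|s|}\max_{[-1,1]}|Z|$ for all complex $s$.

For real $T$, expand about a point where $|T|$ is largest. The nearest of $4d$ equally spaced points is within $\pi/(4d)$, so $|T|$ there is at least $(1-\pi^2/32)\max|T|$. Hence

$$
\max|T|\le\tfrac32\max_j\big|T\big(2\pi j/4d\big)\big| . \tag{B.1}
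$$

**Lemma B.1.** *Let $N\ge20$, and let $P,Q$ be polynomials with $\deg PQ\le2N$. Then $\|P\|\,\|Q\|\le e\max_{[-1,1]}|PQ|$.*

*Proof.* We may assume that $Z=PQ=z_0\prod_j(s-\zeta_j)$ is nonzero. The norm is submultiplicative, so

$$
\|P\|\,\|Q\|\le|z_0|\prod_j(\rho+|\zeta_j|).
$$

Consider the probability measure $d\omega=\rho(v+\rho)^{-2}\,dv$ on $(0,\infty)$. For $a\ge0$,

$$
\ln(\rho+a)=\int\ln\max(v,a)\,d\omega(v).
$$

Indeed, both sides have derivative $1/(\rho+a)$, and both equal $\ln a+o(1)$ as $a\to\infty$.

By Jensen's formula, $\ln|z_0|+\sum_j\ln\max(v,|\zeta_j|)$ is the mean of $\ln|Z|$ over $|s|=v$. Bernstein's growth bound therefore gives

$$
\ln\big(\|P\|\,\|Q\|\big)\le\ln\max_{[-1,1]}|Z|+2N\int\operatorname{arsinh}v\;d\omega(v).
$$

After integration by parts, the last integral equals

$$
\int_0^\infty\frac{\rho\,dv}{(v+\rho)\sqrt{1+v^2}}\le\rho\big[\ln(1+1/\rho)+1\big]\le3\rho\ln N=\frac1{2N}.\qquad∎
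$$

**Lemma B.2.** *In every active window, step 3 has a solution. Every solution $h$ satisfies, after a possible change of sign,*

$$
\|h-f\|\,\max(\|h\|,\|f\|)\le17\kappa . \tag{B.2}
$$

*Proof.* Let $f_N$ be the Taylor polynomial of $f$ of degree $N$. The $k$th Taylor coefficient of $f$ is at most $3\cdot2^{-k}$ in modulus. Also $\kappa\ge\delta/2$, because $A^2\le1+\delta$. Thus both $\|f-f_N\|$ and $\max_{[-1,1]}|f-f_N|$ are at most $3\cdot2^{-N}\le\kappa/10$.

It follows that $|f_N^2-f^2|\le\kappa$ on $[-1,1]$. By (A.4), $f_N$ solves step 3.

Any solution $h$ satisfies $|h^2-f_N^2|\le4\kappa$ at the nodes. Applying (B.1) with $s=\cos\theta$ and $d=2N$ gives $|h^2-f_N^2|\le6\kappa$ on $[-1,1]$. Lemma B.1 now yields

$$
\|h-f_N\|\,\|h+f_N\|\le6e\kappa<16.4\kappa .
$$

Choose the sign of $h$ so that the first factor is the smaller. Then $\|h-f_N\|\le0.021$, and both $\|h\|$ and $\|f_N\|$ are at most $\|h+f_N\|$. Since $\|f\|\le3/(1-\rho/2)$, we also have $\max(\|h\|,\|f\|)\le3.1$. The left side of (B.2) is therefore at most

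$$
16.4\kappa+0.021\,\kappa/10+3.1\,\kappa/10<17\kappa.\qquad∎
$$

**Lemma B.3.** *Let $a,b$ be real power series with $\|a\|\,\|a-b\|\le17\kappa$. Suppose $a(s_0)=0$ for a real $s_0$ with $|s_0|\le\rho/4$, and that $\mu=\rho|a'(s_0)|\ge100\sqrt\kappa$. Put $d=\rho\mu/(6\|a\|)$.*

*Then $d\le\rho/6$, and $\mu/3\le\rho|b'|\le2\mu$ on the interval $|s-s_0|\le d$. In this interval $b$ has exactly one zero $s_1$, and*

$$
|s_1-s_0|\le306\,\kappa d/\mu^2\le d/30 .
$$

*Proof.* For $|s|\le\rho/2$, any series $a$ satisfies

$$
|a(s)|\le\|a\|,\qquad \rho|a'(s)|\le\|a\|,\qquad \rho^2|a''(s)|\le3\|a\| .
$$

Hence $\mu\le\|a\|$, so $d\le\rho/6$ and the interval lies in $|s|\le\rho/2$. On this interval, $\rho a'$ differs from $\rho a'(s_0)$ by at most $\mu/2$. Moreover,

$$
\rho|a'-b'|\le\|a-b\|\le17\kappa/\mu<\mu/6 .
$$

This proves the derivative bounds, so $b$ is strictly monotone on the interval. Since $|b(s_0)|\le17\kappa/\|a\|$, it vanishes within distance $51\rho\kappa/(\mu\|a\|)=306\,\kappa d/\mu^2$ of $s_0$. ∎

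## Appendix C. Proof of Theorem 1

**Each recorded point is close to a vortex.** Apply Lemma B.3 with $a=h$, $b=f$ and $s_0=\hat s$. It gives a simple zero $s_*$ of $f$ with

$$
\mu/3\le\rho|f'(s_*)|\le2\mu .
$$

By (A.2), the point $c+r(s_*,\gamma(s_*))$ is a vortex. By (A.4) and (A.5), its distance from the recorded point is $r\Delta$, where

$$
\Delta\le2\sqrt\kappa+\sqrt{10}\cdot306\,\kappa d/\mu^2 .
$$

We have $d\le D$ and $2\sqrt\kappa\le\mu/50\le0.4\rho D$, so $\Delta\le D/8$.

We also have $d\le\rho/6$, and $\mu\le9\rho$ by (A.5). These give

$$
\Delta\le20\rho\sqrt\kappa/\mu\le\rho/5 .
$$

By (A.2), $\mu/\rho\ge r^2|J|/(2.1A^2)$. Hence

$$
r\Delta\le\frac{42\sqrt\delta\,A}{r|J|}\le\frac{22\sqrt\delta}{|J|}.
$$

**The recorded disc contains no other zero.** Since $D\le0.45$, the disc of radius $D$ about $(\hat s,\hat t)$ lies in $[-1,1]\times[-3,3]$. Any zero of $u$ in this disc comes from a zero $s$ of $f$ with $|s-\hat s|\le D$.

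If $D=d$, then $s=s_*$ by Lemma B.3. Otherwise,

$$
|s-s_*|\le\tfrac98D<\frac{\mu}{9\rho}\le\tfrac13|f'(s_*)| .
$$

Taylor's formula with $|f''|\le6$ then forces $s=s_*$.

**Merging is exact.** Take two recorded points, and let $R_1$ be the larger of their radii. If they belong to the same vortex, their distance is at most $R_1/4$. If they belong to different vortices, their distance is at least $7R_1/8$. Step 5 therefore keeps exactly one point for each vortex found. This proves (i).

**Strong vortices are found.** Let $z\in U$ satisfy the condition in (ii). Choose the orientation so that $\Lambda=|\psi_y(z)|\ge|\psi_x(z)|$. Then $|J|\le\Lambda^2\le1/4$.

Choose a dyadic $r$ with $256r\le\Lambda<512r$. Then $r\le1/8$ and $r^2\ge|J|/512^2\ge\sqrt\delta$. Take a centre $c$ within $\rho r^2$ of $z$. From (1),

$$
\hat a(c)\le2r^2,\qquad |A-r\Lambda|\le2r^2,\qquad \hat a(c+re_x)\le r\Lambda+2r^2 .
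$$

The window is therefore active, and $A\le514r^2$.

The vortex corresponds to a zero $s_*$ of $f$ with $|s_*|\le\rho/8$. By (A.2),

$$
\nu:=\rho|f'(s_*)|\ge\frac{\rho|J|}{540A}=\frac{\rho|J|}{540\sqrt\delta}\sqrt\kappa\ge300\sqrt\kappa .
$$

Apply Lemma B.3 with $a=f$ and $b=h$, and write $d_f=\rho\nu/(6\|f\|)$. It gives a root $\hat s$ of $h$ with

$$
|\hat s-s_*|\le d_f/30,\qquad \mu\ge\nu/3\ge100\sqrt\kappa .
$$

In particular $|\hat s|\le\rho/4$, so this root is accepted.

Finally, (B.2) and $\|f\|\ge\nu$ give $\|h\|\le2\|f\|$. The uniqueness interval about $\hat s$ thus has half-length at least $d_f/6$, and so it contains $s_*$. The recorded point is therefore matched to $z$. ∎

## Appendix D. Proof of Theorem 2

Put $S=R+3$ and $k=\lfloor\frac15\ln(1/\delta)\rfloor$. The positive zeros of the Chebyshev polynomial $T_{2k}$ are

$$
\xi_j=\sin\frac{(2j-1)\pi}{4k},\qquad j=1,\dots,k .
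$$

They satisfy $j/(2k)\le\xi_j\le(2j-1)\pi/(4k)$. Define

$$
P(x)=\prod_{j=1}^k\Big(1+\frac{x}{S\xi_j}\Big),\qquad
\psi_\pm=\frac{\sqrt\delta}{2}\big[P(x)\pm P(-x)\big]+\frac{iy}{2S}.
$$

For complex $|x|\le S$,

$$
|P(x)|\le\prod_{j=1}^k\Big(1+\frac{2k}{j}\Big)=\binom{3k}{k}\le8^k .
$$

Since $\sqrt\delta\,8^k\to0$, both fields are admissible for small $\delta$.

For real $x$ and $y$,

$$
|\psi_+|^2-|\psi_-|^2=\delta P(x)P(-x)=\delta\,\frac{T_{2k}(x/S)}{T_{2k}(0)} .
$$

This is at most $\delta$ in modulus for $|x|\le S$. Thus $|\psi_+|^2$ is a $\delta$-image of both fields.

All coefficients of $P$ are positive, so $\operatorname{Re}\psi_+\ge\sqrt\delta$ on the whole plane. In contrast, $\psi_-$ vanishes at the origin, where

$$
J=\frac{\sqrt\delta}{2S^2}\sum_{j=1}^k\frac1{\xi_j}\ge\frac{\sqrt\delta}{\pi S^2}\,k\ln k .
$$

Since $k\asymp N$, the theorem follows. ∎

## Appendix E. Proof of Theorem 3

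**Upper bound.** The constant Fourier mode has a conditional density given the other modes. By Sard's theorem, all zeros of $\psi$ are therefore almost surely vortices.

At each point, the linear map $\psi\mapsto(\psi,\psi_x,\psi_y)$ from $\mathcal E$ to $\mathbb C^3$ is onto. The law of $\psi$ has bounded density and bounded support, and translations act isometrically on $\mathcal E$. Hence this triple has a density bounded by a constant $\Pi$, uniformly over the box.

Let $\mathcal N_t$ count the vortices with $|J|<t$. Changing variables near each vortex gives

$$
\mathcal N_t\le\liminf_{\varepsilon\to0}\frac1{\pi\varepsilon^2}\int_U\mathbf 1_{\{|\psi|<\varepsilon\}}\,\mathbf 1_{\{|J|<t\}}\,|J|\,dx\,dy .
$$

For fixed $\psi_x\ne0$, the values $|\psi_y|\le1$ with $|J|<t$ occupy an area of at most $4t/|\psi_x|$. Integrating over $|\psi_x|\le1$ gives a volume of at most $8\pi t$. By Fatou's lemma,

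$$
\mathbb E\,\mathcal N_t\le8\pi\,\Pi\,|U|\,t^2 . \tag{E.1}
$$

Suppose $\hat n$ is a $\delta$-image and $\eta$ is small enough that $\rho\le\tau$. Theorem 1 then gives $\mathrm{Err}\le\mathcal N_t$ with $t=10^6\sqrt\delta\,N\ln N$.

The complementary event has probability at most $\eta^3$ and depends only on the noise. On that event the detector returns at most $O(N\rho^{-2}\delta^{-1})=O(\eta^{-2})$ points. The expected total number of vortices is finite, by (E.1) with $t=1$. The event thus contributes $O(\eta)$ to $\mathbb E\,\mathrm{Err}$. Substituting $\delta\asymp\eta\sqrt{\ln(1/\eta)}$ into (E.1) proves the upper bound.

**Lower bound.** Consider

$$
\psi_0=a_0\big[1-\cos(\pi x/R)+i\sin(\pi y/R)\big].
$$

Choose $a_0>0$ so small that the probability density is at least some $p_0>0$ on a ball $\mathcal V\subset\mathcal E$ about $\psi_0$. Let $Q=[-R/4,R/4]^2$.

If $\mathcal V$ is small enough, the following holds for each $\psi\in\mathcal V$. The set $\{\operatorname{Im}\psi=0\}\cap Q$ is a graph over $x$. Along this graph, $\operatorname{Re}\psi$ is uniformly strictly convex and has an interior minimum. Its minimum value $\chi(\psi)$ is continuous in $\psi$ and satisfies

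$$
\chi(\psi_0)=0,\qquad \chi(\psi+\varepsilon)=\chi(\psi)+\varepsilon
$$

for real constants $\varepsilon$. If $\chi>0$, there is no zero in $Q$. If $\chi<0$, there are two vortices in $Q$, and by shrinking $\mathcal V$ we may assume they lie within $R/50$ of the origin.

Take $\varepsilon=\eta/3$. Let $\mathcal S$ consist of the fields with $-\varepsilon<\chi<0$ in the ball concentric with $\mathcal V$ and of half its radius. Since $\chi$ increases at unit rate along the constant mode, Fubini's theorem gives $\operatorname{vol}\mathcal S\ge c_1\varepsilon$ for small $\varepsilon$. The translate $\mathcal S+\varepsilon$ lies in $\mathcal V$, has $\chi>0$, and is disjoint from $\mathcal S$.

For $\psi\in\mathcal S$, the densities of $\psi$ and $\psi+\varepsilon$ differ by at most $3\varepsilon$ at each pixel. The total variation distance between the two Gaussian data distributions is therefore at most

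$$
\frac{3\varepsilon W}{\sigma\sqrt{2\pi}}<\frac12 .
$$

Consider the event that the detector reports a point within $R/50+\tau$ of the origin. Under $\psi+\varepsilon$, this event implies a false detection, because $R/50+2\tau<R/4$. Under $\psi$, its complement implies a missed vortex. The two error probabilities therefore sum to at least $1/2$. Integrating over $\mathcal S$ gives

$$
\mathbb E\,\mathrm{Err}\ge\tfrac12\,p_0\operatorname{vol}\mathcal S\ge c\eta.\qquad∎
$$
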